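\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\qedsymbol}{$\blacksquare$}

\title{Stochastic approximations of set-valued dynamical systems:\\ The exact threshold for convergence with positive probability}
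\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Faure and Roth (2010) proved that a stochastic approximation of a differential inclusion converges with positive probability to any attractor whose basin it can attain. For bounded martingale noise and decreasing steps, their condition is that $\theta:=\limsup\gamma_n\log n$ vanishes. We show that if $\theta$ is merely below the barrier of a quasi-potential $V$, the process converges with positive probability to the set $\{V\le\theta\}$. Neither the iterates nor the noise need be bounded. For chain transitive attractors, this set and this threshold are both exact, the critical case included. For arbitrary steps and arbitrary families of noise laws, we give a necessary and sufficient series criterion for lock-in to hold for all dynamics. Finally, we double the known range of cooling constants for Markovian fictitious play and show that the new range is optimal.
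\end{abstract}

\noindent{\bfseries Key words:} Stochastic approximations, set-valued dynamical systems, attractor, lock-in probability, quasi-potential, Markovian fictitious play

\noindent{\bfseries MSC Subject classification:} 62L20, 34A60, 60F10, 91A26

\section{Introduction}

\subsection{Settings and earlier work}

Since Robbins and Monro \cite{RM}, many procedures in statistics, optimization and learning have been written in the form
\begin{equation}\label{algo}
x_{n+1}-x_n-\gamma_{n+1}U_{n+1}\in\gamma_{n+1}F(x_n),
\end{equation}
where $(\gamma_n)_n$ is a sequence of step sizes and $(U_n)_n$ is a noise. When $F$ is a vector field, they are studied through the mean differential equation (see \cite{KC,Ben}). Bena\"im, Hofbauer and Sorin \cite{BHS} showed that, for set-valued $F$, the same role is played by the inclusion
\begin{equation}\label{DI}
\dot x\in F(x).
\end{equation}

These results restrict where the process can accumulate. One also wants to know that a given attractor is actually reached. Bena\"im \cite[Theorem 7.3]{Ben} proved, for vector fields, that this happens with positive probability as soon as the basin is attainable. Faure and Roth \cite[Theorem 2.15]{FR} obtained the set-valued statement, for bounded iterates and a bounded noise whose effect on time windows of fixed length vanishes uniformly. For martingale noise, they ask that
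\begin{equation}\label{old}
\sum_n e^{-c/\gamma_n}<\infty\quad\text{for every }c>0 .
\end{equation}

The probability of converging, given a late visit to the basin, is called the lock-in probability. Borkar \cite{Bor} and Kamal \cite{Kam} estimated it for vector fields. For set-valued maps, Yaji and Bhatnagar \cite{YB} removed the boundedness of the iterates. They assume that $\sum\gamma_n^2<\infty$ and $\|U_{n+1}\|\le C(1+\|x_n\|)$, and they bound the probability of failure by a multiple of $\exp(-K/\sum_{k\ge n}\gamma_k^2)$, for some $K>0$. Recently, Nguyen, Nguyen, Nguyen and Maguluri \cite{NNNM} proved convergence under a conditional moment of order $q>1$ and $\sum\gamma_n^q<\infty$, for Lipschitz fields with a global Lyapunov function of quadratic growth.

In this paper we replace these sufficient conditions by exact ones.
\begin{itemize}
\item For a given attractor, the series in \eqref{old} need only converge for \emph{one} value of $c$, below an explicit barrier $h$. The process then converges with positive probability to a sublevel set of a quasi-potential, which is the attractor itself under \eqref{old} (Theorem \ref{main}). This contains the theorem of \cite{FR} and sharpens the bound of \cite{YB}. For decreasing steps and chain transitive attractors, neither the barrier nor the sublevel set can be improved (Theorem \ref{converse}).
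\item For arbitrary steps and noise laws, a series criterion is necessary and sufficient for lock-in to hold for all dynamics (Theorem \ref{criterion}).
\item For Markovian fictitious play, the condition $a<1/(2u^\#)$ of \cite{BR,FR} on the cooling constant becomes $a<1/u^\#$. The conclusion can fail at $a=1/u^\#$ (Theorem \ref{MFP}).
\end{itemize}

Several of our tools are classical. The action and the quasi-potential come from Freidlin and Wentzell \cite{FW}. Large deviations for stochastic approximation were developed by Dupuis and Kushner \cite{DK}, among others; see \cite{HLNW} for recent work. Upper bounds in terms of an upper semicontinuous Hamiltonian are due to Dupuis, Ellis and Weiss \cite{DEW}. That logarithmic cooling has a critical constant given by a barrier is known from simulated annealing, for finite chains \cite{Haj} and for smooth systems with added Gaussian noise \cite{Kus,HS}. Here the drift is only upper semicontinuous, the noise may degenerate and the process need not be Markov. In this generality we find a matching converse within the class of processes considered in \cite{FR}.

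Section 1.2 states a simple version of the main result. Section 2 contains the general statement, its converse and the series criterion. Section 3 treats Markovian fictitious play. Two large deviation lemmas are proved in Section 4.

\subsection{The main result, a simple version}

Throughout, $F:\R^m\rightrightarrows\R^m$ is \emph{standard}: it has nonempty compact convex values, a closed graph and at most linear growth. We write $\Phi_t(x)$ for the set of values at time $t$ of the solutions of \eqref{DI} starting at $x$, and $N^r(E)$ for the closed $r$-neighborhood of a set $E$. We also put
\[F^\delta(x):=\{y:\ d(y,F(z))\le\delta\text{ for some }z\text{ with }\|z-x\|\le\delta\}.\]

\begin{definition}
A nonempty compact set $A$ is an \emph{attractor} if each of its points lies on a solution $\R\to A$, and if $\sup_{y\in\Phi_t(O)}d(y,A)\to0$ for some open neighborhood $O$ of $A$. Its \emph{basin} $\B$ is the union of all such $O$. The set $A$ is \emph{internally chain transitive} if, for all $a,b\in A$ and $\eps,T>0$, one can go from $a$ to $b$ along finitely many pieces of solutions in $A$, each of duration at least $T$, with jumps of size at most $\eps$ at the start, at the junctions and at the end.
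\end{definition}

This description of the basin agrees with the usual one \cite[Lemma 2.5]{FR}. It shows that $\B$ is open and that
\begin{equation}\label{unif}
\lim_{t\to\infty}\ \sup_{y\in\Phi_t(K)}d(y,A)=0\quad\text{for every compact }K\subset\B .
\end{equation}
The steps are always deterministic and positive, with $\gamma_n\to0$ and $\tau_n:=\gamma_1+\dots+\gamma_n\to\infty$. Processes are adapted to a filtration $(\F_n)_n$.

\begin{definition}
A point is \emph{attainable} if $\PP(\exists k\ge n:x_k\in O)>0$ for every $n$ and every neighborhood $O$ of that point. We write $Att(x)$ for the set of attainable points and $\cL(x)$ for the set of cluster points of $(x_n)_n$. The process is \emph{trapped} if it eventually remains in some compact subset of $\B$. This event is denoted by $\cT$.
\end{definition}

By a finite covering argument, a compact set that is visited with positive probability after any given time contains an attainable point.

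For the simple version, assume that the steps are nonincreasing and that $\theta:=\limsup\gamma_n\log n$ is finite. Fix $\sigma>0$ and consider the processes such that, for some deterministic sequence $\delta_n\to0$,
\begin{equation}\label{simple}
x_{n+1}-x_n-\gamma_{n+1}U_{n+1}\in\gamma_{n+1}F^{\delta_n}(x_n),\qquad \EE(U_{n+1}\mid\F_n)=0,\qquad\|U_{n+1}\|\le\sigma .
\end{equation}
The tolerance $\delta_n$ is that of the generalised processes of \cite[Definition 2.12]{FR}. Let $\ell(s)=\frac{1+s}2\log(1+s)+\frac{1-s}2\log(1-s)$ on $[0,1]$ and $\ell(s)=\infty$ for $s>1$. The \emph{action} of a path $\phi$ is
\[S(\phi)=\int\ell\big(d(\dot\phi,F(\phi))/\sigma\big)\,dt .\]
A path $\phi:(-\infty,0]\to\R^m$ is \emph{issued from $A$} if $d(\phi(t),A)\to0$ as $t\to-\infty$. The quasi-potential, its sublevel sets and the barrier are
\begin{equation}\label{V}
\begin{gathered}
V(y):=\inf\{S(\phi):\ \phi\text{ issued from }A,\ \phi(0)=y\},\qquad A_c:=\{V\le c\},\\
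h:=\sup\{c\ge0:\ A_c\text{ is contained in a compact subset of }\B\}.
\end{gathered}
\end{equation}
We shall see that $A_0=A$ and $0<h\le\infty$. The next statement is a special case of Theorems \ref{main} and \ref{converse}.

\begin{theorem}\label{simplethm}
\begin{itemize}
\item[(a)] If $\theta<h$, every process \eqref{simple} with $Att(x)\cap\B\ne\emptyset$ satisfies
\[\PP\big(d(x_n,A_\theta)\to0\big)>0 .\]
\item[(b)] Let $A$ be internally chain transitive and $\theta>0$. There is a process \eqref{simple} with $Att(x)\cap\B\neq\emptyset$ such that $\cL(x)=A_\theta$ almost surely on $\cT$ if $\theta<h$, and $\PP(\cT)=0$ if $\theta\ge h$.
\end{itemize}
\end{theorem}

The case $\theta=0$ of (a) is \cite[Theorem 1.5]{FR}. Informally, the noise can pay for an excursion of action $\theta$ infinitely often, and for no larger one.

\section{Convergence with positive probability}

\subsection{Action and quasi-potential relative to a differential inclusion}

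\begin{definition}
A \emph{noise bound} is an upper semicontinuous function $\Lambda:\R^m\times\R^m\to[0,\infty)$ such that, for each $x$, $\Lambda(x,\cdot)$ is convex and $\Lambda(x,p)=o(\|p\|)$ as $p\to0$.
\end{definition}

Fix a noise bound and set
\[H(x,p):=\max_{f\in F(x)}\ip pf+\Lambda(x,p),\qquad L(x,v):=\sup_p\{\ip pv-H(x,p)\}.\]
The function $H$ is upper semicontinuous and locally bounded. Moreover $L\ge0$, with $L(x,v)=0$ if and only if $v\in F(x)$. The action of a continuous path is $S(\phi):=\int L(\phi,\dot\phi)\,dt$ if $\phi$ is locally absolutely continuous, and $+\infty$ otherwise. Thus the paths of zero action are the solutions of \eqref{DI}. From now on $V$, $A_c$ and $h$ are defined by \eqref{V} with this action.

Section 1.2 corresponds to $\Lambda(x,p)=\log\cosh(\sigma\|p\|)$. Indeed, a law has its Laplace transform bounded by $\cosh(\sigma\|p\|)$ exactly when it is centered and supported in the ball of radius $\sigma$.

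\begin{example}\label{convex}
Let $F=-\partial\psi$, with $\psi$ convex, coercive and of at most quadratic growth. Let $A=\operatorname{argmin}\psi$ and $\Lambda=\sigma^2\|p\|^2/2$. At almost every time, every $g\in\partial\psi(\phi)$ satisfies $\|\dot\phi+g\|^2\ge4\ip g{\dot\phi}=4\frac d{dt}\psi(\phi)$. Equality holds for $g=\dot\phi$ along time-reversed solutions. Hence $V=2(\psi-\min\psi)/\sigma^2$ and $h=\infty$.
\end{example}

\begin{lemma}\label{action}
For a continuous path on a compact interval,
\begin{equation}\label{var}
S(\phi)=\sup_p\Big\{\int\ip{p}{d\phi}-\int H(\phi,p)\,dt\Big\},
\end{equation}
where $p$ runs over step functions. The action is lower semicontinuous for uniform convergence. Paths with values in a compact set $C$ and action at most $c$ have a modulus of continuity depending only on $C$ and $c$.
\end{lemma}

\begin{proof}
Let $\phi$ take its values in $C$, and let $b(\lambda)$ bound $|H(x,p)|$ for $x\in C$, $\|p\|\le\lambda$. If the right side of \eqref{var} is at most $c$, then for all disjoint intervals $(s_i,t_i)$ and all $\lambda$,
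\[\lambda\sum_i\|\phi(t_i)-\phi(s_i)\|\le c+b(\lambda)\sum_i(t_i-s_i).\]
This gives absolute continuity and the modulus.

For absolutely continuous $\phi$, the inequality $\ge$ in \eqref{var} is clear. Conversely, let $(p_i)$ be dense in $\R^m$, with $p_1=0$. By monotone convergence,
\[S(\phi)=\lim_j\int\max_{i\le j}\{\ip{p_i}{\dot\phi}-H(\phi,p_i)\}\,dt .\]
The maximum is attained by a measurable function $p$ with finitely many values, which is an almost everywhere limit of uniformly bounded step functions. As $H(x,\cdot)$ is continuous, dominated convergence gives \eqref{var}. Finally, each term of the supremum is lower semicontinuous in $\phi$ by Fatou's lemma.
\end{proof}

\begin{lemma}\label{limit}
Let $W\subset\B$ be compact. Let $\phi_j:[-t_j,0]\to W$ satisfy $d(\phi_j(-t_j),A)\to0$ and $\limsup S(\phi_j)\le c<\infty$. Then every cluster point of $(\phi_j(0))_j$ is the endpoint of a path issued from $A$ with action at most $c$.
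\end{lemma}

\begin{proof}
Extend $\phi_j$ by a constant to $(-\infty,0]$. By Lemma \ref{action} we may assume that $t_j\to t\in[0,\infty]$, and that $\phi_j$ converges locally uniformly to a path $\phi$ with the given endpoint and with action at most $c$ on $(-t,0]$. If $t<\infty$, then $\phi(-t)\in A$, and we replace $\phi$ before $-t$ by a solution in $A$.

If $t=\infty$, let $s_i\to-\infty$. The action of $\phi(s_i+\cdot)$ on any bounded interval tends to $0$, so a subsequence converges to a solution $\psi:\R\to W$. By \eqref{unif}, $\psi(0)\in A$. Hence $\phi$ is issued from $A$.
\end{proof}

\begin{lemma}\label{confine}
\begin{itemize}
\item[(i)] Let $0\le c<\infty$ and let $W\subset\B$ be a compact neighborhood of $A$. Suppose that no path issued from $A$ with action at most $c$ ends on $\partial W$. Then there are $c'>c$ and $r>0$ such that every path starting in $N^r(A)$ with action at most $c'$ stays in $W$. In particular $A_{c''}\subset W$ for $c''<c'$, and $c<h$.
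\item[(ii)] $A_0=A$ and $h>0$. For $c<h$, the set $A_c$ is a compact subset of $\B$, and each of its points is the endpoint of a path issued from $A$ with action at most $c$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Otherwise there are paths $\phi_j$ that start in $N^{1/j}(A)$, have action at most $c+1/j$ and leave $W$. Stop them when they first meet $\partial W$. Lemma \ref{limit} then contradicts the assumption.

(ii) Invariance gives $A\subset A_0$. By \eqref{unif}, a solution issued from $A$ ends in $A$. So (i) applies with $c=0$ and $W=N^\eps(A)$ for every small $\eps$, which gives $A_0=A$ and $h>0$. If $c<c_1<h$, the paths issued from $A$ with action at most $c_1$ lie in $A_{c_1}$, hence in a compact subset of $\B$. The remaining assertions follow from Lemma \ref{limit}.
\end{proof}

\subsection{A deterministic result}

Let $\cS(K,T,c)$ be the set of paths on $[0,T]$ that start in $K$ and have action at most $c$.

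\begin{lemma}\label{det}
\begin{itemize}
\item[(i)] Let $K\subset\B$ be compact and $r>0$. There are $T\ge3$ and $a>0$ such that the paths of $\cS(K,T,a)$ are uniformly bounded and lie in $N^r(A)$ during $[T-2,T]$.
\item[(ii)] Let $0\le c<h$ and let $W$ be a neighborhood of $A_c$. There are $c'>c$ and $r,T>0$ such that the paths $\phi\in\cS(N^{2r}(A),T,c')$ are uniformly bounded, satisfy $N^r(\phi([0,T]))\subset W$, and lie in $N^r(A)$ during some subinterval of $[1,T]$ of length $2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose $T\ge3$ with $\Phi_t(K)\subset N^{r/2}(A)$ for $t\ge T-2$, and a closed ball $D$ whose interior contains $\Phi_{[0,T]}(K)$. Suppose that paths starting in $K$, with actions tending to $0$, reach $\partial D$ by time $T$. Continue each of them by a solution from its first hitting time. The resulting paths are uniformly bounded, so Lemma \ref{action} yields a solution from $K$ that meets $\partial D$ by time $T$. This is impossible. Hence, for small $a$, all paths of $\cS(K,T,a)$ stay in $D$. By Lemma \ref{action} again, they are within $r/2$ of solutions from $K$ if $a$ is small enough.

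(ii) Let $W_1\subset\B\cap\operatorname{int}W$ be a compact neighborhood of $A_c$. By Lemma \ref{confine} there are $c'>c$ and $r>0$ such that paths starting in $N^{2r}(A)$ with action at most $c'$ stay in $W_1$. Decrease $r$ so that $N^r(W_1)\subset W$. Let $T_1$ and $a$ be given by (i) for $W_1$ and $r$, and put $T=\lceil c'/a\rceil T_1$. One of the consecutive intervals of length $T_1$ carries action at most $a$, and (i) applies there.
\end{proof}

\subsection{Stochastic processes}

Put $\Lambda^\delta(x,p):=\max_{\|z-x\|\le\delta}\Lambda(z,p)$ and $H^\delta(x,p):=\max_{f\in F^\delta(x)}\ip pf+\Lambda^\delta(x,p)$. The function $H^\delta$ is convex in $p$ and vanishes at $p=0$. It decreases to $H$ as $\delta\downarrow0$, and $H^\delta(x',p)\le H^{\delta+\|x-x'\|}(x,p)$.

\begin{definition}
An adapted sequence $(y_k)_{k\ge n}$ is \emph{$\delta$-admissible} if, for all $k\ge n$ and $p\in\R^m$,
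\[\gamma_{k+1}\le\delta\quad\text{and}\quad \EE\Big(\exp\Big\langle p,\frac{y_{k+1}-y_k}{\gamma_{k+1}}\Big\rangle\ \Big|\ \F_k\Big)\le\exp H^\delta(y_k,p).\]
\end{definition}

A \emph{noiseless step} is $y_{k+1}=y_k+\gamma_{k+1}f^0(y_k)$, where $f^0(y)$ is the element of least norm of $F(y)$. It always satisfies the second inequality. Let $Y$ be the affine interpolation with $Y(\tau_k-\tau_n)=y_k$, and let $d_T$ be the uniform distance on $[0,T]$. Set
\[g_n(T):=\max\{\gamma_{k+1}:0\le\tau_k-\tau_n<T\},\qquad\gamma_n^*:=\max_{k>n}\gamma_k .\]
The following lemma is proved in Section 4.

\begin{lemma}\label{upper}
Let $K$ be compact, $T,\eta>0$ and $0<c<c'$. Assume that $\cS=\cS(K,T,c')$ is uniformly bounded. There is $\delta>0$ such that every $\delta$-admissible sequence $(y_k)_{k\ge n}$ satisfies
\[\PP\big(d_T(Y,\cS)\ge\eta\mid\F_n\big)\le e^{-c/g_n(T)}\quad\text{on }\{y_n\in K\}.\]
\end{lemma}

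\begin{proposition}\label{core}
\begin{itemize}
\item[(i)] Let $K\subset\B$ be compact and $r>0$. There are $a,\delta>0$ such that every $\delta$-admissible sequence satisfies
\[\PP\big(\exists k:\ \tau_k\ge\tau_n+1,\ y_k\in N^r(A)\mid\F_n\big)\ge1-e^{-a/\gamma_n^*}\quad\text{on }\{y_n\in K\}.\]
\item[(ii)] Let $0<c<h$ and let $W$ be a neighborhood of $A_c$. There are $r,\delta>0$ such that every $\delta$-admissible sequence satisfies
\[\PP\big(\exists k\ge n:\ y_k\notin W\mid\F_n\big)\le\sum_{k>n}e^{-c/\gamma_k}\quad\text{on }\{y_n\in N^r(A)\}.\]
\end{itemize}
\end{proposition}

\begin{proof}
We take $\delta\le1$. For (i), apply Lemma \ref{det}(i) with $r/2$, and then Lemma \ref{upper} with $\eta=r/2$.

For (ii), take $c',r,T$ from Lemma \ref{det}(ii). Put $K=N^{2r}(A)$ and fix $c''\in(c,c')$. Let $n_j$ be the first index with $\tau_{n_j}\ge\tau_n+j$. Then $\tau_{n_j}<\tau_n+j+1$, so every interval of length $2$ after $\tau_n$ contains some $\tau_{n_j}$. Let $E_j$ be the event that $y_{n_j}\in K$ and that the interpolation started at $n_j$ is at distance at least $r$ from $\cS(K,T,c')$. For small $\delta$, Lemma \ref{upper} gives $\PP(E_j\mid\F_n)\le e^{-c''/g_{n_j}(T)}$.

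If $y_{n_j}\in K$ and $E_j$ fails, the sequence stays in $W$ up to some $n_{j'}$ with $j'>j$ and $y_{n_{j'}}\in K$. So it never leaves $W$ unless some $E_j$ occurs. Each step enters the definition of at most $T+2$ of the numbers $g_{n_j}(T)$. Therefore
\[\sum_j\PP(E_j\mid\F_n)\le(T+2)\sum_{k>n}e^{-c''/\gamma_k}\le\sum_{k>n}e^{-c/\gamma_k}\]
as soon as $(T+2)e^{-(c''-c)/\delta}\le1$.
\end{proof}

\subsection{Convergence of stochastic approximation algorithms}

An adapted sequence $(R_n)_n$ is \emph{negligible} if, for each $\eps>0$, there is a deterministic sequence $\omega_n(\eps)\to0$ such that
\begin{equation}\label{negl}
\PP\Big(\sup_{n\le j<k,\ \tau_k-\tau_j\le1}\Big\|\sum_{i=j+1}^k\gamma_iR_i\Big\|>\eps\ \Big|\ \F_n\Big)\le\omega_n(\eps).
\end{equation}
This is the noise hypothesis of \cite[Theorem 2.15]{FR}.

\begin{definition}
An \emph{$(F,\Lambda)$-process} is an adapted sequence in $\R^m$ such that
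\[x_{n+1}=x_n+\gamma_{n+1}(f_n+U_{n+1}+R_{n+1}),\]
where $R$ is negligible, $U$ is adapted and, for some deterministic sequence $\delta_n\to0$,
\[f_n\in F^{\delta_n}(x_n),\qquad\EE\big(e^{\ip p{U_{n+1}}}\mid\F_n\big)\le\exp\Lambda^{\delta_n}(x_n,p)\quad\text{for all }p .\]
\end{definition}

For arbitrary steps, put
\[\theta:=\inf\Big\{c>0:\sum_ne^{-c/\gamma_n}<\infty\Big\}\in[0,\infty].\]
For nonincreasing steps this equals $\limsup\gamma_n\log n$, by the formula for the abscissa of convergence of a Dirichlet series. Here is the main result.

\begin{theorem}\label{main}
Let $A$ be an attractor and $(x_n)_n$ an $(F,\Lambda)$-process. Assume that $\theta<h$.
\begin{itemize}
\item[(a)] Almost surely, if $(x_n)_n$ visits a compact subset of $\B$ infinitely often, then $d(x_n,A_\theta)\to0$.
\item[(b)] For every compact $K\subset\B$ there is a deterministic sequence $\eps_n\to0$ such that
\[\PP\big(d(x_k,A_\theta)\to0\mid\F_n\big)\ge1-\eps_n\quad\text{on }\{x_n\in K\}.\]
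If $R=0$ and $\theta<c<h$, one can take $\eps_n=e^{-a/\gamma^*_n}+\sum_{k>n}e^{-c/\gamma_k}$ for some $a>0$ and all large $n$. The first term can be dropped if $K$ is a small enough neighborhood of $A$, depending on $c$.
\item[(c)] $\PP(d(x_n,A_\theta)\to0)>0$ if and only if $Att(x)\cap\B\ne\emptyset$.
\end{itemize}
If $U=0$, these conclusions hold with $A$ in place of $A_\theta$ and with no assumption on $\theta$.
\end{theorem}

\begin{proof}
Let $\theta<c<h$, let $W$ be a neighborhood of $A_c$ and let $K\subset\B$ be compact. We first show that, for some deterministic $\eps_n\to0$,
\begin{equation}\label{event}
\PP(x_k\in W\text{ for all large }k\mid\F_n)\ge1-\eps_n\quad\text{on }\{x_n\in K\}.
\end{equation}
Choose a compact neighborhood $W_1\subset\operatorname{int}W$ of $A_c$. Take $r$ from Proposition \ref{core}(ii) for $W_1$, and then $a$ from part (i). Let $\delta\le1/2$ be suitable for both parts, with $N^\delta(W_1)\subset W$. Let $n$ be so large that $\gamma_k,\delta_k\le\delta/2$ for $k\ge n$.

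We absorb $R$ into the tolerance. Put $\rho_n=0$ and $\rho_{k+1}=(1-\gamma_{k+1})\rho_k+\gamma_{k+1}R_{k+1}$. If the supremum in \eqref{negl} is at most $\eps$, summation by parts gives
\[\|\rho_k\|\le e^{-(\tau_k-\tau_j)}\|\rho_j\|+\eps\qquad(n\le j<k,\ \tau_k-\tau_j\le1).\]
One can always take either $j=n$ or $\tau_k-\tau_j\ge1/2$, so $\|\rho_k\|\le3\eps$ by induction. Hence the stopping time $\kappa=\inf\{k\ge n:\|\rho_k\|>\delta/2\}$ satisfies $\PP(\kappa<\infty\mid\F_n)\le\omega_n(\delta/6)$.

Let $y_k=x_k-\rho_k$ for $k\le\kappa$, and continue by noiseless steps. For $k<\kappa$,
\[\frac{y_{k+1}-y_k}{\gamma_{k+1}}=f_k+\rho_k+U_{k+1},\qquad f_k+\rho_k\in F^\delta(y_k),\qquad\Lambda^{\delta_k}(x_k,\cdot)\le\Lambda^\delta(y_k,\cdot).\]
Thus $y$ is $\delta$-admissible. Apply Proposition \ref{core}(i), and then (ii) at the first visit to $N^r(A)$. This gives \eqref{event} with
\[\eps_n=\omega_n(\delta/6)+e^{-a/\gamma_n^*}+\sum_{k>n}e^{-c/\gamma_k}.\]
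The first term is absent if $R=0$, and the second is absent if $K\subset N^r(A)$.

By L\'evy's zero--one law and \eqref{event}, almost every path that visits $K$ infinitely often stays eventually in $W$. The compact sets $A_c$ decrease to $A_\theta$ as $c\downarrow\theta$, so each $N^{1/j}(A_\theta)$ is a possible choice of $W$. Exhausting $\B$ by countably many compact sets proves (a). Assertion (b) follows from (a) and \eqref{event}, with $W$ compact in $\B$.

For (c), let $K\subset\B$ be a compact neighborhood of an attainable point, and let $n$ be such that $\eps_k\le1/2$ for $k\ge n$. Conditioning at the first visit to $K$ after $n$, we get
\[\PP(d(x_k,A_\theta)\to0)\ge\tfrac12\,\PP(\exists k\ge n:x_k\in K)>0 .\]
Conversely, if the left side is positive, any compact neighborhood of $A_\theta$ contains an attainable point.

Finally, let $U=0$. Each sample path of $y$ is then a deterministic $\delta$-admissible sequence. For such a sequence, the probability in Lemma \ref{upper} is less than $1$, hence equal to $0$. So both error terms of Proposition \ref{core} vanish, and the argument applies to every $c\in(0,h)$.
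\end{proof}

\begin{remark}
The case $U=0$ is \cite[Theorem 2.15]{FR} without its boundedness assumptions. The setting of \cite{YB} corresponds to $\Lambda(x,p)=C^2(1+\|x\|)^2\|p\|^2/2$. For $\gamma_n=n^{-\alpha}$, the bound of \cite{YB} requires $\alpha>1/2$ and is of order $\exp(-Kn^{2\alpha-1})$. Part (b) gives the order $\exp(-cn^\alpha)$ near $A$, for every $\alpha\in(0,1]$ and every $c<h$.
\end{remark}

\subsection{Optimality of the threshold}

In this subsection the steps are nonincreasing. For a law $\mu$ on $\R^m$, let $\Lambda_\mu(p)=\log\int e^{\ip pu}\mu(du)$, and let $\Lambda_\mu^*$ be its convex conjugate. We call $\Lambda$ \emph{realizable} if, for every $x$,
\[\Lambda(x,\cdot)=\sup\{\Lambda_\mu:\ \Lambda_\mu\le\Lambda(x,\cdot)\}.\]
This says that $\Lambda$ is the best bound for the laws it allows. The function $\log\cosh(\sigma\|p\|)$ is realizable by symmetric two-point laws. Bounds that are quadratic forms in $p$ are realizable by Gaussian laws.

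\begin{theorem}\label{converse}
Assume that $\Lambda$ is realizable, that $A$ is internally chain transitive and that $0<\min(\theta,h)<\infty$. There is an $(F,\Lambda)$-process with $R=0$ and $Att(x)\cap\B\neq\emptyset$ such that
\begin{itemize}
\item[(a)] if $\theta<h$, then $\cL(x)=A_\theta$ almost surely on $\cT$;
\item[(b)] if $\theta\ge h$, then $\PP(\cT)=0$.
\end{itemize}
\end{theorem}

Under these assumptions, attainability of $\B$ therefore implies $\PP(\cT)>0$ for all $(F,\Lambda)$-processes if and only if $\theta<h$. For finite $\theta$, it implies $\PP(d(x_n,A)\to0)>0$ for all of them if and only if $A_\theta=A$.

A \emph{strategy of tolerance $\delta$} chooses at each step, as a Borel function of the past, a drift $f_k\in F^\delta(x_k)$ and a conditional law $\mu$ for $U_{k+1}$ with $\Lambda_\mu\le\Lambda^\delta(x_k,\cdot)$. Given $T$, let $n'$ be the first index with $\tau_{n'}\ge\tau_n+T$. The next lemma is proved in Section 4.

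\begin{lemma}\label{steer}
Let $\Lambda$ be realizable, $0<c<\infty$ and $\eps>0$. Let $\phi$ be a path on $[0,T]$, $T\ge1$, with $S(\phi)\le c$. There is $c^-<c$ such that, for all large $n$, some strategy of tolerance $4\eps$ achieves
\[\PP\big(\|x_{n'}-\phi(T)\|\le\eps\mid\F_n\big)\ge e^{-c^-/\gamma_{n'}}\quad\text{on }\{\|x_n-\phi(0)\|\le2\eps\}.\]
\end{lemma}

The strict inequality $c^-<c$ is what settles the critical case. The lemma also shows that the exponent in Proposition \ref{core}(ii) is optimal for $\gamma_n=n^{-\alpha}$ with $0<\alpha<1$, since then $\gamma_{n'}\sim\gamma_n$.

\begin{proof}[Proof of Theorem \ref{converse}]
Let $c_0=\min(\theta,h)$, and let $E$ be the set of endpoints of paths issued from $A$ with action at most $c_0$. By Lemma \ref{confine}, $E=A_\theta$ if $\theta<h$, while $E$ lies in no compact subset of $\B$ if $\theta\ge h$. In view of Theorem \ref{main}(a), it suffices to build a process with $Att(x)\cap\B\ne\emptyset$ and with $E\subset\cL(x)$ almost surely on $\cT$.

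\emph{One attempt.} Fix $y\in E$, $\eps>0$ and a compact set $K\subset\B$. Take a path issued from $A$ that ends at $y$ with action at most $c_0$. Keep a final piece of it, of duration at least $1$, that starts in $N^{\eps/2}(A)$. From each point of a finite $\eps$-net of $K$, follow a solution into $N^{\eps/2}(A)$, then a chain in $A$ with jumps at most $\eps/2$, and then this final piece. We obtain finitely many itineraries. Each has finitely many legs of duration at least $1$, separated by gaps of size at most $\eps$, and all legs but the last have zero action.

Apply Lemma \ref{steer} to the last leg with $c=c_0$, and then to the other legs with $c$ sufficiently small. Write $\bar\gamma(t)=\gamma_{k+1}$ on $[\tau_k,\tau_{k+1})$. We obtain $T<\infty$ and $c\in(0,c_0)$ with the following property. For large $n$, on $\{x_n\in K\}$, a strategy of tolerance $4\eps$ brings the process within $\eps$ of $y$ by time $\tau_n+T$, with conditional probability at least $\exp(-c/\bar\gamma(\tau_n+T))$.

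\emph{Repeated attempts.} Since $c<\theta$,
\[\int_0^\infty e^{-c/\bar\gamma(t)}dt=\sum_k\gamma_ke^{-c/\gamma_k}=\infty .\]
Start attempts at deterministic grid times whose spacings lie in $[T,T+1]$, and use noiseless steps when no attempt is under way. The integrand is nonincreasing, so the lower bounds on the success probabilities have an infinite sum. With finitely many attempts, we can therefore make the probability that all of them start in $K$ and fail as small as we wish.

\emph{The process.} Let $(y_j)$ list a countable dense subset of $E$, each point infinitely often. Let $K_j\subset\B$ be increasing compact sets whose interiors cover $\B$. Stage $j$ waits until $n$ is large enough, and then makes attempts with data $(y_j,1/j,K_j)$, in such a number that the above probability is at most $2^{-j}$. The schedule is deterministic, and $\delta_n=4/j$ during stage $j$. By the Borel--Cantelli lemma, almost surely on $\cT$ all late stages contain a success. Hence $E\subset\cL(x)$ there.

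It remains to ensure attainability. Fix $r$ with $K:=N^r(A)\subset\B$, and take $\delta$ from Proposition \ref{core}(i). Hold the process at a point of $A$ until the steps are below $\delta$, which is allowed by taking finitely many $\delta_n$ large. Then run only the stages with $4/j\le\delta$. By Proposition \ref{core}(i), after each visit to $K$ there is a positive conditional probability of another visit at least one time unit later. So $K$ contains an attainable point.
\end{proof}

In the classical setting, the same threshold is seen without any tolerance or choice of strategy.

\begin{proposition}\label{plain}
Let $F$ be single-valued and locally Lipschitz, and let $A=\{a\}$. Let the $U_n$ be independent with a common centered law $\mu$, whose covariance is invertible, and assume that $\Lambda=\Lambda_\mu$ is finite. The process \eqref{algo}, started at any given point, satisfies $\{V<\theta\}\subset\cL(x)$ almost surely on $\cT$. In particular, $\PP(\cT)=0$ if $\theta>h$.
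\end{proposition}

\begin{proof}
Let $V(y)<c<\theta$, $\eps>0$, and let $K\subset\B$ be compact. The function $\Lambda_\mu^*$ is finite, hence continuous, near $0$, and $F(a)=0$. So each $x\in K$ is joined to $y$ by a path $\phi$ of action less than $c$: follow the flow until very close to $a$, then a short segment in unit time, then the end of a path issued from $A$.

Replace $\dot\phi-F(\phi)$ by its averages $u$ on a fine partition. By Jensen's inequality, $\int\Lambda_\mu^*(u)<c$. By Gronwall's lemma, if $x_n$ is close to $x$, $n$ is large and the event of Lemma \ref{cramer} occurs with $\eta$ small, then $\|x_{n'}-y\|\le\eps$. A finite cover of $K$ now gives the estimate for one attempt in the preceding proof. Repeating attempts shows that, almost surely, a path that eventually stays in $K$ comes within $\eps$ of $y$ infinitely often. We conclude by taking countably many $y$, $\eps$ and $K$.
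\end{proof}

\begin{remark}
The following three restrictions in Theorem \ref{converse} cannot be removed.

\emph{Monotone steps.} For bounded noise, enlarging a sparse set of steps can make $\theta$ infinite without affecting convergence (Corollary \ref{classes}(b)).

\emph{Finiteness of $\min(\theta,h)$.} Let $F(x)=-x$ and $\theta=\infty$. Then $h=\infty$ both for bounded and for Gaussian noise. The process is always trapped in the first case. In the second case it is almost surely not, by Example \ref{convex} and Proposition \ref{plain}.

\emph{Chain transitivity.} In $\R^2$, take $F(x)=(-\sin x^1,-\sin x^2)$ and $A=[0,2\pi]\times\{0\}$. Let $\Lambda(x,p)=p_2^2/2$ if $1\le x^1\le2$, and $\Lambda(x,p)=0$ otherwise. Then $h<\infty$, since a path issued from $(\pi,0)$ can reach $\{x^2=\pi\}$ at finite cost while it crosses the strip. Consider any process with $R=0$. Its first coordinate is noiseless. After a large time $n$, this coordinate crosses $[1/2,5/2]$ at most once, and in bounded time. So the martingale $\sum_{k>n}\gamma_kU_k$ has conditional variance $O(\gamma_n^*)$, and $U$ is negligible by Doob's inequality. By the last assertion of Theorem \ref{main}, attainability of $\B$ gives convergence to $A$ with positive probability, whatever $\theta$ is.

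We do not determine the exact threshold of an attractor that is not chain transitive. Nor do we claim Theorem \ref{converse} when $\delta_n$ is required to be $0$.
\end{remark}

\subsection{Arbitrary steps and noise laws}

We now drop monotonicity and exponential moments, and ask when lock-in holds for all dynamics at once. Let $\cP_n$, $n\ge1$, be nonempty sets of laws on $\R^m$. An adapted noise $R$ is \emph{of class $\cP$} if the conditional law of $R_n$ given $\F_{n-1}$ belongs to $\cP_n$ almost surely.

Let $I_k=\{n:k<\tau_n\le k+1\}$. For $\eps>0$ and $e\in\{\pm e_1,\dots,\pm e_m\}$, put
\[\zeta_n(u)=\min\big(\gamma_n\ip eu/\eps,\,1\big),\qquad G_n(\lambda)=\sup_{\mu\in\cP_n}\int e^{\lambda\zeta_n}d\mu .\]
Let $\lambda_k(\eps)\in[0,\infty]$ be the supremum of the $\lambda\ge0$ such that
\begin{equation}\label{lam}
\prod_{n\in J}G_n(\lambda)\le2e^\lambda\quad\text{for all directions $e$ and all intervals }J\subset I_k .
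\end{equation}
The criterion is
\begin{equation}\label{C}
\sum_n\sup_{\mu\in\cP_n}\mu(\gamma_n\|u\|>\eps)<\infty\quad\text{and}\quad\sum_ke^{-2\lambda_k(\eps)}<\infty\qquad\text{for every }\eps>0 .
\end{equation}
It is modelled on Nagaev's criterion for the strong law of large numbers \cite{Nag}, and its necessity rests on a stopping argument of Hoffmann-J{\o}rgensen type. That convergence to a point forces the noise to vanish on bounded time windows is well known \cite{WCK}.

\begin{theorem}\label{criterion}
\begin{itemize}
\item[(a)] If \eqref{C} holds, every noise of class $\cP$ is negligible. Hence Theorem \ref{main} applies with $U=0$, for every $F$ and every attractor.
\item[(b)] If \eqref{C} fails, there is an independent noise of class $\cP$ such that the process $x_{n+1}=x_n+\gamma_{n+1}(R_{n+1}-x_n)$, started at any time and point, converges to the global attractor $\{0\}$ with probability zero. If the laws in $\bigcup_n\cP_n$ have bounded first moments, this process has an attainable point.
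\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $\lambda$ satisfy \eqref{lam}. Along $I_k\cap(n,\infty)$, the partial products of $e^{\lambda\zeta_i(R_i)}/G_i(\lambda)$ form a supermartingale. So, given $\F_n$, a partial sum of the $\zeta_i(R_i)$ reaches $3$ with probability at most $2e^{-2\lambda}$. Outside an event of conditional probability at most
\[\sum_{i>n}\sup_{\mu\in\cP_i}\mu(\gamma_i\|u\|>\eps)+4m\sum_{k\ge\tau_n-1}e^{-2\lambda_k(\eps)},\]
no truncation is active after $n$, and all these partial sums of the $\gamma_iR_i$ have norm at most $3\sqrt m\,\eps$. A window of length $1$ meets at most two blocks, so the supremum in \eqref{negl} is then at most $9\sqrt m\,\eps$.

(b) We construct independent $R_n$ such that, almost surely, infinitely many blocks contain an interval $J$ with $\|\sum_{n\in J}\gamma_nR_n\|\ge\eps$. If the first series diverges, this follows from the Borel--Cantelli lemma.

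Suppose that the second series diverges. For each $k$ with $\lambda_k(\eps)<\infty$, put $\lambda=\lambda_k(\eps)+1$. There are a direction $e$, an interval $J\subset I_k$ and laws $\mu_n\in\cP_n$ such that, for independent $R_n$ with these laws, $Z=\sum_{n\in J}\zeta_n(R_n)$ satisfies $\EE e^{\lambda Z}>2e^\lambda$. Let $q_k$ be the probability that the sum of the $\zeta_n(R_n)$ over some subinterval of $J$ is at least $1$.

Scan $J$ from the left, and restart the sum each time it reaches $1$. Let $\nu$ be the number of restarts. Independence gives $\PP(\nu\ge j)\le q_k^j$, and $\zeta_n\le1$ gives $Z\le2\nu+1$. Thus
\[2e^\lambda<\EE e^{\lambda Z}\le e^\lambda\sum_{j\ge0}(q_ke^{2\lambda})^j,\]
so that $q_k>\frac12e^{-2\lambda}$. Hence $\sum q_k=\infty$. The blocks are independent, and the Borel--Cantelli lemma applies again.

On the other hand, $\sum_{i=j+1}^l\gamma_iR_i=x_l-x_j+\sum_{i=j+1}^l\gamma_ix_{i-1}$. If $x_n\to0$, this tends to $0$ uniformly over intervals in late blocks. So $\PP(x_n\to0)=0$. Finally, bounded first moments give $\sup_n\EE\|x_n\|<\infty$, so a large ball contains an attainable point.
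\end{proof}

\begin{corollary}\label{classes}
\begin{itemize}
\item[(a)] Let $q>1$ and let each $\cP_n$ consist of the centered laws with $\int\|u\|^qd\mu\le1$. Then \eqref{C} holds if and only if $\sum\gamma_n^q<\infty$.
\item[(b)] Let each $\cP_n$ consist of the centered laws on the unit ball. Then \eqref{C} holds if and only if there is $D\subset\mathbb N$ such that
\[\lim_k\sum_{n\in D\cap I_k}\gamma_n=0\qquad\text{and}\qquad\sum_{n\notin D}e^{-c/\gamma_n}<\infty\quad\text{for every }c>0 .\]
\end{itemize}
\end{corollary}

Part (a) carries the condition of \cite{NNNM} over to all attractors of all differential inclusions. Part (b) says that \eqref{old} is necessary once a sparse set of steps has been deleted.

\begin{proof}
We only consider large $k$, so that $\sum_{I_k}\gamma_n\le2$.

(a) The centered law with total mass $(\gamma_n/2)^q$ at $\pm2e_1/\gamma_n$, and the rest at $0$, shows necessity. Conversely, the first series converges by Markov's inequality. Let $q'=\min(q,2)$. For $t\le\lambda$ we have $e^t\le1+t+|t|^{q'}+e^\lambda\mathbf 1_{t>1}$. Since $\int\zeta_nd\mu\le0$,
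\[\log G_n(\lambda)\le(\lambda\gamma_n/\eps)^{q'}+e^\lambda(\lambda\gamma_n/\eps)^q .\]
Put $s_k=\sum_{I_k}\gamma_n^q$. H\"older's inequality gives $\sum_{I_k}\gamma_n^{q'}\le2s_k^{(q'-1)/(q-1)}$. For $\lambda=\frac12\log(1/s_k)$, the sum of the right sides over $I_k$ therefore tends to $0$. Hence $e^{-2\lambda_k(\eps)}\le s_k$, which is summable.

(b) The first series has finitely many nonzero terms, and $G_n(\lambda)=\cosh(\lambda\gamma_n/\eps)$ for large $n$. Given $D$, let $g_k$ be the largest step in $I_k\setminus D$. From $\log\cosh t\le\min(t,t^2/2)$ we get $\sum_{I_k}\log G_n(\lambda)\le\lambda/2+\lambda^2g_k/\eps^2$. Thus $2\lambda_k(\eps)\ge\eps^2/g_k$, and \eqref{C} holds.

Conversely, assume \eqref{C}, so that $\lambda_k(\eps)\to\infty$. Let $D_\eps=\bigcup_k\{n\in I_k:\gamma_n>2\eps/\lambda_k(\eps)\}$. Since $\log\cosh t\ge t/2$ for $t\ge2$, \eqref{lam} gives $\sum_{D_\eps\cap I_k}\gamma_n\le4\eps$ for large $k$. For $n\in I_k\setminus D_\eps$ we have $e^{-5\eps/\gamma_n}\le e^{-2\lambda_k(\eps)}\gamma_n/\eps$. Hence $\sum_{n\notin D_\eps}e^{-5\eps/\gamma_n}<\infty$. Choose $k_1<k_2<\cdots$ such that, for $\eps=1/j$, the bound $4\eps$ holds from block $k_j$ on, and the tail of this series from that block is at most $2^{-j}$. Let $D$ coincide with $D_{1/j}$ on the blocks $k_j\le k<k_{j+1}$. It has both properties.
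\end{proof}

\section{Application to Markovian fictitious play}

\subsection{The model}

The model is that of Bena\"im and Raimond \cite{BR}. Two players have finite action sets and payoff functions $u^1,u^2$, extended linearly to mixed actions. Their moves at stage $n$ are $X_n$ and $Y_n$. The pair $v_n=(\bar x_n,\bar y_n)$ of empirical distributions belongs to the product $\Delta$ of the two simplices.

Player $p$ has an irreducible Markov matrix $M_0^p$ with positive diagonal, reversible for a probability $\pi_0^p$, and a schedule $\beta_n^p=a^p\log n$ with $a^p>0$. Given $\F_n$, the players move independently. Player 1 goes from $X_n=i$ to $j\ne i$ with probability
\[M_n^1(i,j;\bar y_n)=M_0^1(i,j)\exp\big(-\beta_n^1(u^1(i,\bar y_n)-u^1(j,\bar y_n))^+\big),\]
and otherwise stays at $i$. The matrix $M_n^1(\cdot,\cdot;y)$ is reversible for $\pi_n^1[y](i)\propto\pi_0^1(i)e^{\beta_n^1u^1(i,y)}$.

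Let $Elev(i,j;y)$ be the minimum, over paths from $i$ to $j$ in the graph of $M^1_0$, of the largest value of $-u^1(\cdot,y)$ on the path. The energy barrier is
\[u^{1,\#}:=\max_{y,i,j}\big\{Elev(i,j;y)+u^1(i,y)+u^1(j,y)-\max u^1(\cdot,y)\big\}.\]
The definitions for player 2 are symmetric.

The mean dynamics is the best response dynamics $\dot v\in br(v)-v$, where $br(x,y)$ is the product of the sets of mixed best responses to $y$ and to $x$. We extend it to the standard map $F(v)=br(\operatorname{pr}v)-v$, where $\operatorname{pr}$ is the projection on $\Delta$.\footnote{An attractor $A$ of the dynamics in $\Delta$ is an attractor of the extension. Indeed, $d(v(t),\Delta)\le e^{-t}d(v(0),\Delta)$ along solutions. For small $r$, choose $T$ with $\Phi_T(N^r(A)\cap\Delta)\subset N^{r/2}(A)$. By compactness of solutions, $W=N^r(A)\cap N^\eta(\Delta)$ satisfies $\Phi_T(W)\subset W$ for small $\eta$. Any limit of points of $\Phi_t(W)$, as $t\to\infty$, then lies on a solution in $\Delta$ that visits $W$ at arbitrarily negative times. So it belongs to $A$.}

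\begin{theorem}\label{MFP}
\begin{itemize}
\item[(a)] If $a^pu^{p,\#}<1$ for $p=1,2$, then $\PP(d(v_n,A)\to0)>0$ for every attractor $A$ of the best response dynamics.
\item[(b)] There is a zero-sum game with $u^{1,\#}=1$, $u^{2,\#}=0$ and a global attractor $\{v^*\}$, such that $\PP(v_n\to v^*)=0$ whenever $a^1\ge1$.
\end{itemize}
\end{theorem}

Faure and Roth \cite[Theorem 3.3]{FR} prove (a) when $a^pu^{p,\#}<1/2$. The factor $2$ comes from a condition in \cite{BR} on the square of the pseudo-inverse of $M_n^p$. We avoid it by comparing transition matrices through the ratios of their entries.

\subsection{Proof of Theorem \ref{MFP}}

Under the assumption of (a), choose an integer $s\ge2$ with $a^pu^{p,\#}<1-1/s$ for $p=1,2$. Put $n_j=j^s$, and let $b_{j+1}$ be the average of $(\delta_{X_k},\delta_{Y_k})$ over $n_j<k\le n_{j+1}$.

\begin{lemma}\label{block}
With $n=n_j$, the distance between $\EE(b_{j+1}\mid\F_n)$ and $(\pi_n^1[\bar y_n],\pi_n^2[\bar x_n])$ is bounded by a deterministic sequence tending to $0$.
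\end{lemma}

\begin{proof}
We treat player 1, drop the superscript and work conditionally on $\F_n$. Let $d$ be the number of actions, $N=n_{j+1}-n_j\sim sn^{1-1/s}$, $M=M_n(\cdot,\cdot;\bar y_n)$ and $\pi=\pi_n[\bar y_n]$. For $n\le k<n+N$, both $|\beta_k-\beta_n|$ and $\|\bar y_k-\bar y_n\|$ are $O(N/n)$. So the off-diagonal entries of $M_k(\cdot,\cdot;\bar y_k)$ are within a factor $e^{\pm\eta}$ of those of $M$, where $\eta=O(N\log n/n)\to0$.

Define a probability $\nu$ and a Markov matrix $\tilde M$ by
\[\nu(i)=\frac1N\sum_{k=n}^{n+N-1}\PP(X_k=i\mid\F_n),\qquad\nu(i)\tilde M(i,l)=\frac1N\sum_{k=n}^{n+N-1}\PP(X_k=i,X_{k+1}=l\mid\F_n),\]
with $\tilde M(i,\cdot)=M(i,\cdot)$ if $\nu(i)=0$. The first component of $\EE(b_{j+1}\mid\F_n)$ is $\nu\tilde M$, and $\|\nu\tilde M-\nu\|_1\le2/N$. The off-diagonal entries of $\tilde M$ are averages of those of the $M_k$, so they too are within a factor $e^{\pm\eta}$ of those of $M$.

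Let $o$ maximize $u(\cdot,\bar y_n)$, and let $T_o$ be its hitting time. For an irreducible chain on $d$ states, each invariant weight and each mean hitting time is a quotient of polynomials in the off-diagonal entries, with nonnegative coefficients and degree at most $d$ \cite[Chapter 6, Lemmas 3.1 and 3.4]{FW}. These quantities for $\tilde M$ are thus within a factor $e^{\pm2d\eta}$ of those for $M$. In particular, the invariant probability $\tilde\pi$ of $\tilde M$ satisfies $\|\tilde\pi-\pi\|_1=O(\eta)$.

Under $M$, the mean number of visits to $l\ne o$ before $T_o$, from any starting point, is at most $\pi(l)\mathcal R(l,o)$. Here $\mathcal R$ is the effective resistance \cite[Chapter 9]{LP} for the conductances
\[\pi(i)M(i,i')\propto\pi_0(i)M_0(i,i')\exp\big(\beta_n\min\{u(i,\bar y_n),u(i',\bar y_n)\}\big).\]
Bounding $\mathcal R(l,o)$ by the resistance of a simple path that realizes $Elev(l,o;\bar y_n)$, we get
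\[\pi(l)\mathcal R(l,o)\le C\exp\big(\beta_n(u(l,\bar y_n)+Elev(l,o;\bar y_n))\big)\le Cn^{au^\#}.\]
The mean hitting times of $o$ are therefore $O(n^{au^\#})$ under $M$, and also under $\tilde M$.

For a function $w$ with values in $[0,1]$, let $g(i)$ be the mean, for the chain $\tilde M$ started at $i$, of the sum of $w-\tilde\pi w$ before $T_o$. Then $(I-\tilde M)g=w-\tilde\pi w$ away from $o$. This also holds at $o$, since both sides have zero mean under $\tilde\pi$. Hence
\[|\nu w-\tilde\pi w|=|(\nu-\nu\tilde M)g|=O(n^{au^\#}/N)\to0 .\]
All the constants are deterministic, so the lemma follows.
\end{proof}

\begin{proof}[Proof of (a)]
We have
\[v_{n_{j+1}}-v_{n_j}=\Gamma_{j+1}(b_{j+1}-v_{n_j}),\qquad\Gamma_{j+1}=1-n_j/n_{j+1}\sim s/j .\]
If $n\to\infty$ and $y'\to y$, every cluster point of $\pi_n^1[y']$ is a best response to $y$, and similarly for player 2. By compactness and Lemma \ref{block}, $\EE(b_{j+1}\mid\F_{n_j})-v_{n_j}\in F^{\delta_j}(v_{n_j})$ for a deterministic sequence $\delta_j\to0$. So $(v_{n_j})_j$ satisfies \eqref{simple} with the steps $\Gamma_j$, for which $\theta=0$.

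Every point of $\Delta$ is attainable by $(v_n)_n$ \cite[Proposition 3.2]{FR}. Moreover $\|v_k-v_{n_j}\|=O(1/j)$ for $n_j\le k\le n_{j+1}$. Thus the subsequence has the same attainable points and the same limit set, and Theorem \ref{main} concludes.
\end{proof}

\begin{proof}[Proof of (b)]
Player 1 has four actions, with $M_0^1(i,j)=1/3$ if $|i-j|=1$ and $M_0^1(i,j)=0$ if $|i-j|>1$. Player 2 has two actions, with $M_0^2\equiv1/2$. Writing $z=y_1-y_2$, let
\[u^1(\cdot,y)=(z,\ z-1,\ -z-1,\ -z),\qquad u^2=-u^1 .\]
The worse of the two outer actions has payoff $-|z|$, and the lowest payoff between them is $-|z|-1$. This gives $u^{1,\#}=1$, while $u^{2,\#}=0$. Actions 2 and 3 are strictly dominated, and the remaining game is matching pennies. The unique equilibrium is therefore $v^*=((\frac12,0,0,\frac12),(\frac12,\frac12))$. In a zero-sum game, the set of equilibria is a global attractor of the best response dynamics \cite{HoS}.

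Player 1 leaves action 1 at stage $k$ with probability $k^{-a^1}/3\le1/(3k)$, whatever the opponent does. On $\{X_n=1\}$, the event $X_n=\dots=X_{2n}=1$ thus has conditional probability at least $2/3$. On this event, $\bar x_{2n}(1)=(1+\bar x_n(1))/2$. By L\'evy's zero--one law, it occurs for infinitely many $n$, almost surely on $\{X_n=1\text{ infinitely often}\}$. This is incompatible with $\bar x_n(1)\to1/2$.
\end{proof}

\section{Proof of Lemmas \ref{upper} and \ref{steer}}

We write $t_k=\tau_k-\tau_n$. The first proof follows the usual scheme for large deviation upper bounds (compare \cite{DEW}). Convexity takes care of the unequal steps.

\begin{proof}[Proof of Lemma \ref{upper}]
We may assume that $\eta,\delta\le1$. Put $g=g_n(T)$ and work on $\{y_n\in K\}$.

\emph{Reduction to bounded data.} Let the paths of $\cS$ lie in the ball of radius $\varrho$. Replace $F(x)$ and $\Lambda(x,\cdot)$ by their values at the projection of $x$ on the ball of radius $\varrho+3$. This does not change $\cS$. Indeed, a path from $K$ that reached the sphere of radius $\varrho+1$ with action at most $c'$ could be continued, from its first hitting time, by a solution of \eqref{DI}. It would then belong to the original set.

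From the first $k$ with $\|y_k\|>\varrho+2$, continue $y$ by noiseless steps for the new map. The new sequence is $\delta$-admissible for the new data. If its interpolation is within $\eta$ of $\cS$, it coincides with $Y$ on $[0,T]$. So we may assume that $H^1(x,p)$ is bounded uniformly in $x$ for bounded $p$.

\emph{Compactness.} Let $v_k=(y_{k+1}-y_k)/\gamma_{k+1}$. There are constants $C_j\ge e^{j^2}$ with $\EE(e^{j\|v_k\|}\mid\F_k)\le C_j$. The function
\[\Psi(s)=\log\Big(1+\sum_{j\ge1}2^{-j}C_j^{-1}e^{js}\Big)\]
is nonnegative and superlinear, and $\EE(e^{\Psi(\|v_k\|)}\mid\F_k)\le2$. All the steps involved are at most $g$. Jensen's inequality, applied at each step, gives
\[\EE\Big(\exp\frac1g\int_0^T\Psi(\|\dot Y\|)\,dt\ \Big|\ \F_n\Big)\le2^{T/g}.\]
Let $\mathcal C$ be the closure of the set of absolutely continuous paths that start in $K$ and satisfy $\int_0^T\Psi(\|\dot\phi\|)\,dt\le c'+T$. It is compact by Ascoli's theorem, and $\PP(Y\notin\mathcal C\mid\F_n)\le e^{-c'/g}$.

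\emph{An exponential inequality.} Let $p$ be a step function on $[0,T]$, extended by $0$, and let $p_k$ be its mean on $[t_k,t_{k+1}]$. By convexity and $H^\delta(\cdot,0)=0$,
\[\log\EE\big(e^{\ip{p_k}{y_{k+1}-y_k}/g}\mid\F_k\big)\le H^\delta\Big(y_k,\frac{\gamma_{k+1}}gp_k\Big)\le\frac1g\int_{t_k}^{t_{k+1}}H^\delta(y_k,p(t))\,dt .\]
Let $\underline Y=y_k$ on $[t_k,t_{k+1})$. Iterating this bound and using Markov's inequality, we obtain
\begin{equation}\label{expo}
\PP\Big(\int_0^T\ip p{dY}-\int_0^TH^\delta(\underline Y,p)\,dt>c'\ \Big|\ \F_n\Big)\le e^{-c'/g}.
\end{equation}

\emph{Covering.} Each $\phi$ in the compact set $\mathcal D=\{\phi\in\mathcal C:d_T(\phi,\cS)\ge\eta\}$ has $S(\phi)>c'$. By \eqref{var} and monotone convergence, there are a step function $p$ and a radius $\rho>0$ such that
\[\int_0^T\ip p{d\psi}-\int_0^TH^{3\rho}(\phi,p)\,dt>c'\quad\text{whenever }d_T(\psi,\phi)<\rho .\]
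Cover $\mathcal D$ by finitely many such balls, say $J$ of them. Choose $\delta$ so that $\delta$, and the modulus of continuity of $\mathcal C$ at $\delta$, are smaller than all their radii. If $Y\in\mathcal C$ lies in one of the balls, then $H^\delta(\underline Y,p)\le H^{3\rho}(\phi,p)$, so the corresponding event in \eqref{expo} occurs. Hence
\[\PP(d_T(Y,\cS)\ge\eta\mid\F_n)\le(J+1)e^{-c'/g}.\]
Since $g\le\delta$, this is at most $e^{-c/g}$ for small $\delta$.
\end{proof}

For the second lemma we need Cram\'er's lower bound with unequal weights. The steps are now nonincreasing.

\begin{lemma}\label{cramer}
Let $\mu(t)$ and $u(t)$ be step functions on $[0,T]$, with each $\Lambda_{\mu(t)}$ finite and $\int_0^T\Lambda^*_{\mu(t)}(u(t))\,dt<c$. Let $\xi_{k+1}$, $n\le k<n'$, be independent with laws $\mu(t_k)$. For every $\eta>0$ and all large $n$, the event
\[G=\Big\{\max_{n\le j<n'}\Big\|\sum_{k=n}^j\gamma_{k+1}(\xi_{k+1}-u(t_k))\Big\|\le\eta\Big\}\]
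has probability at least $e^{-c/\gamma_{n'}}$.
\end{lemma}

\begin{proof}
When $\Lambda_\mu$ is finite, $\Lambda_\mu^*(u)$ is the infimum of the relative entropy $\operatorname{Ent}(\nu|\mu)$ over the laws $\nu$ with mean $u$ \cite[Lemma 6.2.3]{DE}. Choose a step function $\nu(t)$ with means $u(t)$ and $c_1:=\int_0^T\operatorname{Ent}(\nu(t)|\mu(t))\,dt<c$. Let $P$ and $Q$ be the products of the $\mu(t_k)$ and of the $\nu(t_k)$. The $t_k$ are at least $\gamma_{n'}$ apart, so $\operatorname{Ent}(Q|P)\le c_1/\gamma_{n'}+O(1)$.

Only finitely many laws occur. Under $Q$, we can therefore split each $\xi_{k+1}-u(t_k)$ into a uniformly bounded centered part and a centered part with uniformly small $L^1$ norm. Doob's inequalities in $L^2$ and $L^1$ then give $Q(G)\to1$. The lemma follows from the entropy inequality $Q(G)\log(1/P(G))\le\operatorname{Ent}(Q|P)+\log2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{steer}]
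\emph{The tolerance lowers the cost.} Let $L_\eps(z,\cdot)$ be the conjugate of $p\mapsto H(z,p)+\eps\|p\|$. Then $0\le L_\eps(z,v)\le L(z,v-w)$ for $\|w\|\le\eps$. If $0<L(z,v)<\infty$, moving $v$ slightly towards $F(z)$ decreases $L$ strictly, by convexity. So $L_\eps(z,v)<L(z,v)$ in that case. Whether or not $S(\phi)=0$, it follows that
\[\int_0^TL_\eps(\phi,\dot\phi)\,dt<c^-\quad\text{for some }c^-<c .\]

\emph{A piecewise constant plan.} Let
\[E(z)=\big\{(f+u,l)\in\R^m\times\R:\ d(f,F(z))\le\eps,\ \Lambda_\mu\le\Lambda(z,\cdot),\ l\ge\Lambda_\mu^*(u)\big\}.\]
Realizability gives $H(z,p)+\eps\|p\|=\sup\{\ip pv-l:(v,l)\in E(z)\}$. By convex duality, the epigraph of $L_\eps(z,\cdot)$ is the closed convex hull of $E(z)$.

Partition $[0,T]$ into intervals $J$ on which $\phi$ oscillates by at most $\eps/6$. The mean of $(\dot\phi,L_\eps(\phi,\dot\phi))$ over $J$ lies in the closed convex hull of $\bigcup_{t\in J}E(\phi(t))$. Approximate it closely by a finite convex combination of points of this union. Cut $J$ into many equal pieces, and share each piece among the terms of the combination in proportion to their weights. This yields step functions $z,f,\mu,u$ with $\int_0^T\Lambda_{\mu(t)}^*(u(t))\,dt<c^-$ and, for all $t$,
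\begin{gather*}
\|z(t)-\phi(t)\|\le\eps,\qquad d(f(t),F(z(t)))\le\eps,\qquad\Lambda_{\mu(t)}\le\Lambda(z(t),\cdot),\\
\Big\|\phi(0)+\int_0^t(f+u)-\phi(t)\Big\|\le\eps/3 .
\end{gather*}

\emph{The strategy.} Let $w=x_n-\phi(0)$, with $\|w\|\le2\eps$. Let the $\xi_{k+1}$ be as in Lemma \ref{cramer}, independent of $\F_n$. If $\|x_k-z(t_k)\|\le4\eps$, take $f_k=f(t_k)-w/T$ and $U_{k+1}=\xi_{k+1}$. Otherwise make a noiseless step. Since $T\ge1$, this strategy has tolerance $4\eps$.

Take $\eta=\eps/3$. Let $n$ be so large that $\sum_{n\le i<k}\gamma_{i+1}\big((f+u)(t_i)-w/T\big)$ is within $\eps/3$ of the integral of $f+u-w/T$ over $[0,t_k\wedge T]$, for all $k\le n'$ and all such $w$. On the event $G$, induction on $k\le n'$ gives
\[\Big\|x_k-\phi(t_k\wedge T)-\Big(1-\frac{t_k\wedge T}T\Big)w\Big\|\le\eps .\]
Indeed, for $k<n'$ this inequality implies $\|x_k-z(t_k)\|\le4\eps$, so the first rule is used at the next step too. In particular $\|x_{n'}-\phi(T)\|\le\eps$ on $G$, and Lemma \ref{cramer} with $c^-$ in place of $c$ completes the proof.
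\end{proof}

\end{document}
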